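# Time-of-Flight Quantum Tomography in Anharmonic Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holding an atom in a trap, releasing it and recording where it lands gives access to its quantum state of motion. The standard reconstruction treats the trap as harmonic, which no optical tweezer is. Here we prove that this assumption can be dropped. In one dimension, time-of-flight images determine every state bound in any finite arrangement of Gaussian tweezers, at any depth and flight time. For a class of convex traps the inversion is as stable as in a harmonic trap, up to constant factors, however large the accumulated anharmonic phase. Consequently, $O(d^3/\epsilon^2)$ shots with hold times of at most one trap period reconstruct any state on the lowest $d$ levels of a Gaussian tweezer to trace distance $\epsilon$, even when these levels fill a quarter of its depth. No protocol that measures one copy at a time has better scaling. The required depth grows as $d^2$, whereas harmonic inversion requires at least order $d^4$.

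---

Quantum tomography of a continuous degree of freedom usually rests on a property of the harmonic oscillator: its evolution rotates phase space rigidly. A fixed detector then sees every projection of the Wigner function, and the state follows from an inverse Radon transform [1,2].

For a single trapped atom, Brown *et al.* realized this scheme by combining evolution in an optical tweezer with time-of-flight imaging, and observed Wigner negativity [3]. Anharmonicity was a systematic error in their analysis. They estimated an infidelity below 5% for their states, found that it grows for higher levels, and suggested deeper traps as a remedy. The method has since been applied to Kerr-cat states, with each hold time assigned a rotation angle through an effective frequency [4].

Reconstruction in anharmonic potentials is better understood when the *position* is measured. There are sampling formulas [5], least-squares methods [6] and a recent uniqueness theorem for pure states [7]. In a tweezer, however, the position distribution lies below the optical resolution. Nonlinear dynamics has also been inverted numerically, using neural networks on position moments [8] and maximum likelihood on lattice momentum populations [9]. To our knowledge, it has not been shown that time-of-flight images from an anharmonic tweezer determine the state, or how many shots are needed. Even for ideal quadratures, the full-state guarantee of Ref. [10] uses $O(d^{13/3}\log d/\epsilon^2)$ shots for $d$ levels, and Ref. [11] gives a variance bound $O(d^4)$ for a single observable.

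In this work, we prove that the sequence of Ref. [3], analyzed with the exact trap dynamics, is complete, stable and optimal in its scaling with the number of shots. It needs no additional pulses and no long hold to resolve the anharmonic level shifts.

We set $\hbar=m=1$. The atom evolves under $H=p^2/2+V(x)$ for a hold time $t\in[0,T]$ and then flies for a time $t_f$. Its final position divided by $t_f$ measures $y=p+\beta x$, where $\beta=1/t_f$. The camera blurs this position with a known point spread function (PSF). For an operator $\Delta$, such as the difference of two states, the Fourier transform of the unblurred image and its weighted size are

$$F_\Delta(s,t)=\mathrm{Tr}\big(e^{isy}e^{-iHt}\Delta e^{iHt}\big),\qquad I(\Delta)=\frac1{2\pi}\int_0^T\!dt\int ds\,|s|\,|F_\Delta(s,t)|^2. \tag{1}$$

We write $\|\Delta\|_1$ and $\|\Delta\|_2$ for the trace and Hilbert–Schmidt norms. For $V=x^2/2$, $\beta=0$ and $T=\pi$, Plancherel's theorem in polar coordinates gives $I(\Delta)=\|\Delta\|_2^2$. This identity expresses the stability of harmonic tomography.

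We first establish completeness (SM I). *Let $V$ be any finite real sum of Gaussians, and let $0<t_f\le\infty$. If two states supported on the bound levels give the same blurred images over an interval of hold times, they are equal.* This includes shallow traps, double wells and spectra with coinciding transition frequencies.

We next turn to stability (SM II). Consider a trap with $V''=1+u$, where $u\ge0$ is smooth and compactly supported, but need not be small. For any length $L>0$, define

$$K=1+\frac{2\pi}{L}\|u\|_1+\|u\|_\infty+4L^2\|u''\|_\infty. \tag{2}$$

*For every $T>\pi$ and $\beta_0\ge0$ there are constants $c,C>0$, depending only on $T$, $\beta_0$ and $K$, such that*

$$c\,\|\Delta\|_2^2\le I(\Delta)\le C\,\|\Delta\|_2^2 \tag{3}$$

*for every trace-class $\Delta$ and all $0\le\beta\le\beta_0$.* There is no energy cutoff. The number $K$ is unchanged when $u$ and $L$ are stretched together, so the constants do not depend on how many levels lie in the anharmonic region. The threshold $\pi$ cannot be lowered, because a shorter hold in a harmonic trap misses a wedge of the characteristic function.

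The mechanism has a classical picture. Two trajectories that differ by $s$ in position and $k$ in momentum obey $\dot s=k$ and $\dot k=-ws$, where $w\ge1$ is the mean curvature between them. The ratio $M=s/k$ then satisfies $\dot M\ge1+M^2$ and diverges within a time $\pi$. At that moment the momenta coincide, and the coherence between the two paths appears as fringes in the image. Our proof turns this picture into an exact quantum estimate. It draws on Mukhometov's energy method for tomography along curves [12] and on bilinear virial identities [13].

We now apply Eq. (3) to a tweezer of depth $V_0$ and bottom frequency $\omega_x=1$:

$$V(x)=D\big(1-e^{-x^2/2D}\big),\qquad D=V_0/\hbar\omega_x. \tag{4}$$

At the height $V=\gamma D$, its curvature is $\omega_\gamma^2=(1-\gamma)[1+2\ln(1-\gamma)]$. This is positive for $\gamma<1-e^{-1/2}\approx0.39$.

*Fix such a $\gamma>0$ and $T>\pi/\omega_\gamma$. There are constants $A,C$, depending only on $\gamma$ and $T$, with the following property. Let $\rho$ be supported on the lowest $d$ levels, where $E_{d-1}\le\gamma D$. Let the PSF have RMS size $\sigma$, and take $t_f\ge\max(1,A\sigma\sqrt d)$. From $N$ shots with uniformly random hold times in $[0,T]$, an explicit least-squares estimate $\hat\rho$ satisfies*

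$$\|\hat\rho-\rho\|_1\le C\sqrt{\frac{d^3}{N}}\Big(1+\sqrt{2\ln(1/\delta)}\Big) \tag{5}$$

*with probability at least $1-\delta$* (SM III and IV A).

For $\gamma=1/4$ we have $\omega_\gamma>1/2$, so one period $T=2\pi$ suffices. The Wigner function error is everywhere at most $\|\hat\rho-\rho\|_1/\pi$, which gives a finite-sample confidence bound on negativity. The scaling in Eq. (5) is optimal. Chen *et al.* proved that, for sufficiently large $d$ and small $\epsilon$, learning an arbitrary $d$-level state to trace distance $\epsilon$ takes $\Omega(d^3/\epsilon^2)$ copies for any single-copy measurements, even adaptive ones [14].

The gain over harmonic inversion is polynomial. Equation (5) applies whenever $d\le D/4$, while the tweezer binds at most $2D+1$ levels in all. In contrast, the inverse Radon transform makes an error of order one on states with only $O(\sqrt D)$ levels, even with perfect data (SM IV B). At fixed waist $V_0\propto D^2$. The depth needed for $d$ levels therefore falls from at least order $d^4$ to order $d^2$, which is the order needed to bind them.

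These results are theoretical and have limits. They assume coherent one-dimensional motion in a calibrated potential. Equation (5) counts one detected position per shot and omits the camera background that dominated the noise in Ref. [3]. The constants obtained from our proofs are too large for numerical error bars, so in a given trap one should use the computable bound in Eq. (S18). Above the inflection point we prove completeness, but stability uniform in depth remains open.

Time-of-flight tomography thus retains optimal scaling when the trap does not rotate phase space rigidly. The same nonlinearity that prepares cat states and highly excited superpositions can remain on while they are measured.

---

# Supplementary Materials

- I. Completeness in Gaussian tweezers
  - A. Separating the transition frequencies
  - B. Tails of the images
- II. Stability in convex traps
  - A. Equation of motion
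  - B. Bounds on the anharmonic term
  - C. Lower bound
  - D. Upper bound and general operators
- III. Tweezers of finite depth
  - A. Levels and tails
  - B. Stability uniform in depth
- IV. Error estimation
  - A. Statistical error
  - B. Systematic error of harmonic inversion

Throughout, $\hat g(p)=\int e^{-ipx}g(x)\,dx$. Positive constants $c,C$ may change from line to line.

## I. Completeness in Gaussian tweezers

### A. Separating the transition frequencies

Let $V$ be a finite sum of Gaussians. We use standard facts about rapidly decaying potentials on the line [15]. There are finitely many bound levels $E_n=-\kappa_n^2/2$, each is simple, and the real eigenfunctions satisfy $e^{\pm\kappa_nx}\psi_n(x)\to c_n^\pm\ne0$ as $x\to\pm\infty$.

Let $\phi_n$ be the detected amplitude of $\psi_n$. The unblurred image of an operator $\Delta$ on the bound levels is $\sum\Delta_{mn}e^{-i(E_m-E_n)t}\phi_m\bar\phi_n$. If it vanishes on a time interval, then for each frequency $\nu$,

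$$\sum_{E_m-E_n=\nu}\Delta_{mn}\,\phi_m\bar\phi_n=0. \tag{S1}$$

Since $(\kappa_n-\kappa_m)(\kappa_n+\kappa_m)=2\nu$, different pairs in this sum have different values of $\kappa_m+\kappa_n$. We show that this value sets an exponential rate for each term. The slowest term with a nonzero coefficient could not be cancelled, so $\Delta=0$ follows.

### B. Tails of the images

Put $g_n=V\psi_n$. The potential is entire and has Gaussian decay in every horizontal strip. Hence $\psi_n$ is entire, and Gronwall's inequality on vertical segments bounds it in each strip. By shifting contours, $\hat g_n$ is entire and decays faster than any exponential in every horizontal strip.

*Finite flight time:* In the camera coordinate $x$, Duhamel's formula gives

$$\phi_n=e^{-ip^2t_f/2}\psi_n=e^{-iE_nt_f}\psi_n+i\int_0^{t_f}e^{-iE_n\tau}e^{-ip^2(t_f-\tau)/2}g_n\,d\tau .$$

Write the last term as a Fourier integral and shift $p\to p\pm i\lambda$. The propagator grows at most as $e^{t_f\lambda|p|}$, so this term is $O(e^{-\lambda|x|})$ for every $\lambda$. As $x\to+\infty$, the product $\phi_m\bar\phi_n$ is therefore asymptotic to a nonzero multiple of $e^{-(\kappa_m+\kappa_n)x}$, as required.

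*Blur:* The image decays exponentially on both sides, so its Fourier transform is analytic near the real axis. Blurring multiplies it by a continuous function equal to 1 at the origin. The blurred image can thus vanish only if the unblurred image does.

*Infinite flight time:* Here the blur drops out, and $\phi_n(p)\propto\hat g_n(p)/(p^2+\kappa_n^2)$. Using $\bar\phi_n(p)=\phi_n(-p)$, continue Eq. (S1) to $p=iq$ with $q\to+\infty$.

Let $v(q)=\int e^{qx}V(x)\,dx$. Multiplying a Gaussian by $e^{qx}$ moves its center to $+\infty$ at fixed width. For either sign of large $q$, a single Gaussian of the greatest RMS width $w_*$ dominates $v(q)$. Since $e^{\pm\kappa_nx}\psi_n$ is bounded,

$$\hat g_n(\pm iq)=[c_n^\pm+o(1)]\,v\big(\pm(q-\kappa_n)\big)=[b_n^\pm+o(1)]\,v(\pm q)\,e^{-w_*^2\kappa_nq},$$

with $b_n^\pm\neq0$. After division by $q^{-4}v(q)v(-q)$, each product in Eq. (S1) is asymptotic to a nonzero multiple of $e^{-w_*^2(\kappa_m+\kappa_n)q}$. This completes the proof.

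## II. Stability in convex traps

Write $V=x^2/2+W$, so that $W''=u$, and put $B=1+\beta^2$. Until the end of Sec. II D, we take $\Delta$ to be a finite combination of outer products of eigenfunctions, with $\|\Delta\|_2=1$. Its kernel $\Delta_t(x,x')$ is a Schwartz function at all times.

### A. Equation of motion

Define

$$f(s,X,t)=e^{i\beta sX}\Delta_t(X+s/2,X-s/2),\qquad \chi(s,k,t)=\int e^{-ikX}f\,dX .$$

Then $\chi(s,0,t)=F_\Delta(s,t)$, and $|\chi|^2ds\,dk/2\pi$ is a probability measure. We denote its averages by $\langle\cdot\rangle$. The von Neumann equation becomes

$$\partial_t\chi+\mathcal L\chi=-i\mathcal W\chi,\qquad \mathcal L=(k-\beta s)\partial_s+(\beta k-Bs)\partial_k. \tag{S2}$$

For $\beta=0$ this follows from $\partial_x^2-\partial_{x'}^2=2\partial_X\partial_s$. The general case follows by the shear $k\to k+\beta s$. The vector field $\mathcal L$ is divergence-free.

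The operator $\mathcal W$ multiplies $f$ by $W(X+s/2)-W(X-s/2)$. The $X$-derivative of this function is $s\,u_s(X)$, where $u_s(X)$ is the mean of $u$ between $X-s/2$ and $X+s/2$. The function $u_s$ is nonnegative, and each of its three norms in Eq. (2) is at most that of $u$.

For fixed $s$ and $t$, let $r=X-X'$, and let $\bar u(X,X')$ be the mean of $u_s$ between $X'$ and $X$. For $a>0$, define

$$\begin{aligned}
\ell_a&=\frac1{2\pi}\int\frac{a}{k^2+a^2}|\chi|^2\,dk,\\
Q_a&=\frac12\iint \overline{f(X)}f(X')\,(1-e^{-a|r|})\,\bar u\;dX\,dX',\\
R_a&=\frac12\iint \overline{f(X)}f(X')\,e^{-a|r|}\,\bar u\;dX\,dX'.
\end{aligned}$$

We use multipliers

$$M(s,k)=g(s)\,\mathrm{sgn}(s)\arctan\frac{a(s)}{k},$$

where $g\ge0$ and $a$ are even and Lipschitz, $g$ is bounded, $a>0$ for $s\ne0$, and $a\propto|s|$ near zero. They obey the exact identity

$$\frac{d\langle M\rangle}{dt}=\langle\mathcal LM\rangle-\frac B2\int g\,|s|\,|F_\Delta|^2ds-\int g\,|s|\,Q_{a(s)}\,ds, \tag{S3}$$

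where $\mathcal LM$ is evaluated away from $k=0$.

To obtain the first two terms, integrate by parts on each side of $k=0$. There $M$ jumps by $\pi g\,\mathrm{sgn}\,s$, and the normal velocity is $-Bs$. At the origin $M$ is bounded and has an integrable gradient, so there is no further boundary term.

For the last term, use $\arctan(a/k)=\int_0^ak(k^2+b^2)^{-1}db$. This multiplier has kernel $i(1-e^{-a|r|})/2r$. Hence $i[\mathcal W,M]$ has kernel $-g|s|(1-e^{-a|r|})\bar u/2$.

### B. Bounds on the anharmonic term

We claim that

$$-\big(2\|u\|_\infty+4\pi a\|u\|_1\big)\ell_a\le Q_a\le2\pi a\|u\|_1\ell_a, \tag{S4}$$

$$-2a^{-2}\|u''\|_\infty\ell_a\le R_a\le\big(\|u\|_\infty+2a^{-2}\|u''\|_\infty\big)\ell_a. \tag{S5}$$

*Proof of Eq. (S4):* Let $f_\pm(Z)=\int_0^\infty e^{-bX}f(Z\pm X)\,dX$. Their Fourier transforms are $\chi/(b\mp ik)$. Insert $1-e^{-a|r|}=\int_0^a|r|e^{-b|r|}db$, and note that $|r|\bar u$ is the integral of $u_s$ over the interval between $X'$ and $X$. This gives

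$$Q_a=\int_0^a\!db\int u_s\,\mathrm{Re}(\bar f_+f_-)\,dZ=\int_0^a\!db\int u_s\big(|\mathsf B_bf|^2-|\mathsf A_bf|^2\big)dZ, \tag{S6}$$

with Fourier multipliers $\mathsf B_b=b/(k^2+b^2)$ and $\mathsf A_b=k/(k^2+b^2)$. Convexity enters through the sign of $u_s$.

For $b\le a$, both $\mathsf m_b=\mathsf B_b$ and $\mathsf m_b=\mathsf A_b-\mathsf A_a$ satisfy

$$|\mathsf m_b(k)|\le\frac{\sqrt2}{|k|+b}\,\frac a{\sqrt{k^2+a^2}} .$$

By Hilbert's inequality, the kernel $1/(k+b)$ has norm $\pi$ on $L^2(0,\infty)$. Applying it to both signs of $k$, we find

$$\int_0^a\sup_Z|\mathsf m_bf|^2\,db\le\int\frac{a^2|\chi|^2}{k^2+a^2}\,dk=2\pi a\ell_a .$$

Dropping the $\mathsf A_b$ term in Eq. (S6) gives the upper bound. For the lower bound, drop the $\mathsf B_b$ term and use $|\mathsf A_bf|^2\le2|\mathsf A_af|^2+2|(\mathsf A_b-\mathsf A_a)f|^2$, together with $a\|\mathsf A_af\|^2\le\ell_a$.

*Proof of Eq. (S5):* By rescaling $X$ we may take $a=1$. Put $\mu=\|u''\|_\infty$ and write $\bar u=\tfrac12[u_s(X)+u_s(X')]+J$.

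With $h=(1+k^2)^{-1}f$, the first part contributes

$$\mathrm{Re}\int\overline{(h-h'')}\,u_sh=\int u_s(|h|^2+|h'|^2)-\frac12\int u_s''|h|^2 .$$

Since $\int(|h|^2+|h'|^2)=\ell_1$, this lies between $-\mu\ell_1/2$ and $(\|u\|_\infty+\mu/2)\ell_1$.

The remainder $J$ is the error of the trapezoid rule. From $\bar u=\int_0^1u_s(X'+\tau r)\,d\tau$,

$$|J|\le\frac{\mu r^2}{12},\qquad|\partial_XJ|,|\partial_{X'}J|\le\frac{\mu|r|}6,\qquad|\partial_X\partial_{X'}J|\le\frac\mu6 .$$

Write $f=f_0+f_0'$, so that $\|f_0\|^2=\ell_1$. Integration by parts turns the remaining contribution into a quadratic form in $f_0$ with kernel $(1-\partial_X)(1-\partial_{X'})[e^{-|r|}J/2]$. No delta function appears, because $J$ vanishes at $r=0$. By the Schur test, this kernel has norm at most $\mu(\frac16+\frac13+\frac13+\frac23)=3\mu/2$. This proves Eq. (S5).

*Consequences:* For all $a>0$,

$$Q_a\le KaL\,\ell_a,\qquad Q_a\le K\ell_{1/L}. \tag{S7}$$

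The first bound follows from Eq. (S4). It implies the second for $a\le1/L$, because $a\ell_a$ increases with $a$. For $a>1/L$, apply Eqs. (S4) and (S5) to $Q_a=Q_{1/L}+R_{1/L}-R_a$, and use that $a^{-2}\ell_a$ decreases with $a$.

### C. Lower bound

*Choice of multiplier:* We need a bounded substitute for $s/k$. For a small $\eta\in(0,1)$, fixed below, let

$$a_1=\eta|s|,\qquad a_2=\min\Big(\eta|s|,\frac\eta{KL}\Big),\qquad M_j=\frac s{a_j}\arctan\frac{a_j}k,\qquad Y_j=\frac{|s|}{\sqrt{k^2+a_j^2}} .$$

The multiplier $M_1$ is bounded, while $M_2$ has a small anharmonic term. We interpolate slowly between them. Put $s_0=K/(\eta^2L)$ and $s_1=s_0e^{1/\eta-1}$, and define

$$\alpha(s)=\begin{cases}1,&|s|\le s_0,\\ 1-\eta\ln(|s|/s_0),&s_0\le|s|\le s_1,\\ \eta s_1/|s|,&|s|\ge s_1.\end{cases}$$

Then $|s\alpha'|\le\min(\eta,\alpha)$ almost everywhere, and $s_0\le\alpha|s|\le\eta s_1$ for $|s|\ge s_0$. Set

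$$M=(1-\alpha)M_1+\alpha M_2,\qquad Y^2=(1-\alpha)Y_1^2+\alpha Y_2^2 .$$

Equation (S3) applies to the two parts of $M$ with $g_1=(1-\alpha)/\eta$ and $g_2=\alpha|s|/a_2$. Their sum is at most $g_*=\eta^{-1}+K^2\eta^{-2}e^{1/\eta}$, which does not depend on $L$.

*Transport term:* Let $z_j=a_j/\sqrt{k^2+a_j^2}$ and $q_j=sk/(k^2+a_j^2)$. We have $z_j\le\min(1,\eta Y_j)$. The numbers $M_j$ and $q_j$ have the same sign, with $|M_j|=Y_j\arcsin(z_j)/z_j$ and $|q_j|=Y_j(1-z_j^2)^{1/2}$. Therefore

$$|M_j|\le Y_j(1+z_j),\qquad|M_j-q_j|\le2\eta Y_j^2. \tag{S8}$$

Differentiation gives $-s\partial_kM_j=Y_j^2$ and $k\partial_kM_j=-q_j$. Also, $s\partial_sM_j$ equals $q_j$ where $a_j=\eta|s|$, and equals $M_j$ where $a_j$ is constant. In both cases $k\partial_sM_j\ge1-z_j^2$. It follows that

$$\mathcal LM_j\ge1-2\beta M_j+(B-\eta^2-4\beta\eta)Y_j^2 .$$

Differentiating $\alpha$ adds the term $(k-\beta s)\alpha'(M_2-M_1)$. Since $0\le kM_j/s\le1$ and $|M_2-M_1|\le2Y_2$, its modulus is at most $\eta+2\beta\sqrt\eta\,Y$. Thus

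$$\mathcal LM\ge1-2\beta M+BY^2-C\sqrt\eta\,(1+Y^2), \tag{S9}$$

where $C$ depends only on $\beta_0$.

*Anharmonic term:* For fixed $s$, let $[Y_2^2]=\int Y_2^2|\chi|^2dk/2\pi$. The first bound in Eq. (S7) gives

$$g_2|s|Q_{a_2}\le\alpha KLa_2\,[Y_2^2]\le\eta\alpha\,[Y_2^2].$$

The weight $g_1$ vanishes unless $|s|>s_0$. There, the second bound and $a_2\le1/L$ give

$$g_1|s|Q_{a_1}\le\frac{K|s|}\eta\,\ell_{1/L}\le\frac K{\eta L|s|}[Y_2^2]=\frac{\eta s_0}{|s|}[Y_2^2]\le\eta\alpha\,[Y_2^2].$$

The last term of Eq. (S3), summed over both parts, is therefore at least $-2\eta\langle Y^2\rangle$.

*Time integration:* Put $G=\langle M\rangle$, $\Upsilon=\langle Y^2\rangle^{1/2}$ and $I_t=\int|s||F_\Delta|^2ds/2\pi$. We have shown

$$\dot G\ge1-2\beta G+B\Upsilon^2-C\sqrt\eta\,(1+\Upsilon^2)-\pi Bg_*I_t. \tag{S10}$$

From Eq. (S8), $z_j\le\sqrt{\eta Y_j}$ and Jensen's inequality, we also have $|G|\le\Upsilon+\sqrt\eta\,\Upsilon^{3/2}$.

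Because $T>\pi$, approximating $\sin(\pi t/T)$ gives a smooth function $0\le\varphi\le1$, compactly supported in $(0,T)$, with $\int\varphi^2>\int\dot\varphi^2$. Taylor's theorem and $\varphi\ge0$ imply $\dot\varphi^2\le2\|\ddot\varphi\|_\infty\varphi$. Hence $\zeta=\dot\varphi-\beta\varphi$ satisfies $|\zeta|\le C\sqrt\varphi$. With $v=\varphi\Upsilon$,

$$2\varphi|\zeta G|\le2|\zeta|v+C\sqrt\eta\,v^{3/2}.$$

Multiply Eq. (S10) by $\varphi^2$ and integrate by parts. For a constant $C_1$ depending only on $\varphi$ and $\beta_0$, and for $C_1\sqrt\eta<1$,

$$\begin{aligned}
\pi Bg_*\,I(\Delta)&\ge\int_0^T\Big[\varphi^2-2|\zeta|v+Bv^2-C_1\sqrt\eta\,(1+v^2)\Big]dt\\
&\ge\int_0^T\Big[\varphi^2-\frac{\zeta^2}{B-C_1\sqrt\eta}-C_1\sqrt\eta\Big]dt .
\end{aligned} \tag{S11}$$

Now $\int\zeta^2=\int(\dot\varphi^2+\beta^2\varphi^2)$. As $\eta\to0$, the last line therefore tends to $B^{-1}\int(\varphi^2-\dot\varphi^2)>0$, uniformly in $\beta\le\beta_0$. Fixing a sufficiently small $\eta=\eta(T,\beta_0)$ proves the lower bound in Eq. (3).

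### D. Upper bound and general operators

Let $b=\sqrt K/L$. For $a\ge b$, Eq. (S5) gives $-\ell_a/2\le R_a\le K\ell_a$.

Take two multipliers with $g=1$: $\Theta$ with $a=|s|$, and $\Theta_b$ with $a=\min(|s|,b)$. Both are bounded by $\pi/2$. Direct differentiation gives

$$\mathcal L\Theta=\frac{k^2-2\beta sk+Bs^2}{k^2+s^2}=O(1),\qquad \mathcal L\Theta_b=\frac{B|s|b}{k^2+b^2}\mathbf 1_{|s|>b}+O(1).$$

Let $\Lambda(t)=\int_{|s|>b}|s|\ell_b\,ds$. When the two identities (S3) are subtracted, the image terms cancel. Since $|s|\ell_{|s|}\le\int|\chi|^2dk/2\pi$,

$$\frac d{dt}\langle\Theta_b-\Theta\rangle=B\Lambda+\int_{|s|>b}|s|(R_b-R_{|s|})\,ds+O(1)\ge\frac\Lambda2-C .$$

Thus $\int_0^T\Lambda\,dt\le C$.

For $a\le b$, Eq. (S4) gives $-Q_a\le C\ell_a$. The identity for $\Theta_b$ alone then yields

$$\pi BI_t\le-\frac d{dt}\langle\Theta_b\rangle+C(1+\Lambda).$$

Integration proves the upper bound in Eq. (3).

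Finally, any trace-class operator is a trace-norm limit of the operators used so far, and $F_\Delta$ converges uniformly along such a sequence. Fatou's lemma extends the upper bound. That bound makes the seminorm $\sqrt I$ continuous, so the lower bound extends as well.

## III. Tweezers of finite depth

We now take the potential in Eq. (4), with $\beta\le1$. Let $\Pi$ project onto the lowest $d$ levels, and assume $E=E_{d-1}\le\gamma D$. Constants depend only on $\gamma$ and $T$.

### A. Levels and tails

*Level count:* We have $D\tanh^2(x/\sqrt{2D})\le V\le x^2/2$. The lower potential is of Pöschl–Teller form. Its levels are $D-(\lambda-n)^2/4D$ for $0\le n<\lambda$, where $\lambda(\lambda+1)=4D^2$. By the min–max principle, the tweezer has at most $2D+1$ bound levels, and

$$n/2\le E_n\le n+1/2. \tag{S12}$$

*Tails:* For $n<d$ we have $\sup|\psi_n|^2\le\|\psi_n\|\|\psi_n'\|\le\sqrt{2E}$. If $V-E\ge\kappa^2/2$ for $|x|\ge x_*$, the maximum principle gives

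$$|\psi_n(x)|^2\le\sqrt{2E}\,e^{-2\kappa(|x|-x_*)}\qquad(|x|\ge x_*). \tag{S13}$$

Choose $V(x_*)=2E$ and $\kappa=\sqrt{2E}$. Since $2E/D<0.79$, we have $x_*^2\le8E\le8d$. By Markov's inequality, at least half of the probability lies in $|x|\le x_*$. Hence $1/2\le2x_*\sqrt{2E}\le8E$, so $E\ge1/16$ and $2\kappa>1/2$. Summing Eq. (S13) over the levels gives

$$\|\mathbf 1_{|x|\ge R}\,\Pi\|_2^2\le d\,e^{-(R-\sqrt{8d})/2}\qquad(R\ge\sqrt{8d}). \tag{S14}$$

Splitting at $R=2\sqrt{8d}$ then shows that $\|x\psi\|\le C\sqrt d$ for every unit vector $\psi$ in the range of $\Pi$.

### B. Stability uniform in depth

We prove that

$$I(\Delta)\ge c\,\|\Delta\|_2^2\qquad\text{whenever }\Delta=\Pi\Delta\Pi. \tag{S15}$$

*Deep traps:* Choose $\gamma<\gamma_1<\gamma_2<1-e^{-1/2}$ such that $\omega=\omega_{\gamma_2}$ still satisfies $\omega T>\pi$. Let $\vartheta(x/\sqrt D)\in[0,1]$ be a smooth even cutoff of fixed shape, equal to 1 where $V\le\gamma_1D$ and supported where $V\le\gamma_2D$. Define a comparison potential by

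$$\tilde V''=\omega^2+\vartheta\,(V''-\omega^2),\qquad\tilde V(0)=\tilde V'(0)=0 .$$

Its excess curvature is a fixed nonnegative function of $x/\sqrt D$. After rescaling to $\omega=1$ and choosing $L\propto\sqrt D$, both bounds in Eq. (3) hold for its image functional $\tilde I$, with constants independent of $D$.

The difference $\tilde V-V$ is bounded in modulus by $x^2/2$ and vanishes where $V\le\gamma_1D$. Apply Eq. (S13) with $V(x_*)=(\gamma+\gamma_1)D/2$ and $\kappa^2=(\gamma_1-\gamma)D$. The support of $\tilde V-V$ begins at least $c\sqrt D$ beyond $x_*$. Hence $\|(\tilde V-V)\Pi\|_2\le Ce^{-cD}$.

The true evolution satisfies

$$\dot\Delta_t=-i[\tilde H,\Delta_t]+i[\tilde V-V,\Delta_t].$$

Duhamel's formula, Minkowski's inequality and the upper bound for $\tilde I$ give

$$\Big|\sqrt{I(\Delta)}-\sqrt{\tilde I(\Delta)}\Big|\le C\int_0^T\big\|[\tilde V-V,\Delta_t]\big\|_2\,dt\le Ce^{-cD}\|\Delta\|_2 .$$

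This proves Eq. (S15) for $D$ above some $D_0(\gamma,T)$.

*Remaining depths:* Suppose that $I(\Delta)\to0$ along a sequence with $\|\Delta\|_2=1$ and $D\le D_0$. We have $D\ge1/(16\gamma)$ and $d\le2D_0+1$. Passing to a subsequence, we may fix $d$ and assume that $D$, $\beta$ and the matrix $\Delta_{mn}$ converge.

The levels involved are simple and separated from the continuum, and $V$ is continuous in $D$ in the supremum norm. The eigenpairs therefore converge, and so does $F_\Delta$, pointwise. By Fatou's lemma, the limit is a nonzero operator whose images vanish. This contradicts Sec. I.

## IV. Error estimation

### A. Statistical error

*Frequency cutoff:* The operator $e^{isy}$ translates a wave function by $s$ and multiplies it by a phase. At least one of two points separated by $s$ lies in $|x|\ge|s|/2$. For $\Delta=\Pi\Delta\Pi$, this gives

$$|F_\Delta(s,t)|\le2\,\|\mathbf 1_{|x|\ge|s|/2}\Pi\|_2\,\|\Delta\|_2 .$$

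Let $S=A\sqrt d$ with $A\ge12$. By Eq. (S14), the region $|s|>S$ contributes at most $(T/\pi)\|\Delta\|_2^2\int_A^\infty s^3e^{-s/8}ds$ to $I(\Delta)$. Fix $A$ so that this is at most half of the lower bound in Eq. (S15).

On operators supported in $\Pi$, define

$$O_{s,t}=\Pi e^{iHt}e^{isy}e^{-iHt}\Pi,\qquad \mathcal G\Delta=\frac1{2\pi}\int_0^T\!dt\int_{-S}^S\!ds\,|s|\,\mathrm{Tr}(O_{s,t}\Delta)\,O_{s,t}^\dagger. \tag{S16}$$

The quadratic form of $\mathcal G$ is $I$ restricted to $|s|\le S$. Thus $\mathcal G$ is a positive $d^2\times d^2$ matrix whose inverse has norm at most $C$.

*Estimator:* Blurring multiplies $F_\rho$ by the transfer function $\mathcal T(s)$ of the PSF. Because $t_f\ge\sigma S$, we have $|\mathcal T(s)|\ge1-(s\sigma/t_f)^2/2\ge1/2$ for $|s|\le S$. From a shot with hold time $t_j$ and recorded value $y_j$, form

$$Z_j=\frac T{2\pi}\int_{-S}^S|s|\,\frac{e^{isy_j}}{\mathcal T(s)}\,O_{s,t_j}^\dagger\,ds,\qquad \rho_{\rm LS}=\frac1N\sum_{j=1}^N\mathcal G^{-1}Z_j. \tag{S17}$$

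Then $\mathbb EZ_j=\mathcal G\rho$, so $\rho_{\rm LS}$ is unbiased. This is least-squares inversion in the spirit of Ref. [6]. We take $\hat\rho$ to be the density matrix on $\Pi$ nearest to $\rho_{\rm LS}$ in Hilbert–Schmidt norm. This projection onto a convex set cannot increase the distance to $\rho$.

*Size of one shot:* Up to unitary conjugation, $Z_j=\Pi h(y)\Pi$ for a function $h$. Plancherel's theorem gives $\int|h|^2dy\le4T^2S^3/3\pi$. Therefore

$$\|Z_j\|_2^2\le CS^3\,\sup_y\sum_{n<d}|\phi_n(y)|^2,$$

where $\phi_n$ is the unitary Fourier transform of $e^{i\beta x^2/2}\psi_n$.

The sum equals the maximum of $|\phi(y)|^2$ over unit vectors $\psi$ in the range of $\Pi$. For each such vector, $|\phi(y)|^2\le\|\phi\|\|\phi'\|=\|x\psi\|\le C\sqrt d$. Hence

$$\Gamma:=\sup_{t_j,y_j}\|\mathcal G^{-1}Z_j\|_2\le Cd .$$

*Concentration:* Independence gives $\mathbb E\|\rho_{\rm LS}-\rho\|_2\le\Gamma/\sqrt N$. Changing one shot changes this norm by at most $2\Gamma/N$. By McDiarmid's inequality [16], the norm exceeds its mean by $\epsilon$ with probability at most $e^{-N\epsilon^2/2\Gamma^2}$. With probability at least $1-\delta$, we therefore have

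$$\|\hat\rho-\rho\|_1\le\sqrt d\,\|\hat\rho-\rho\|_2\le\Gamma\sqrt{\frac dN}\Big(1+\sqrt{2\ln(1/\delta)}\Big). \tag{S18}$$

This proves Eq. (5).

By Sec. I and the analyticity of $F_\Delta$ in $s$, the matrix $\mathcal G$ is also invertible when $\Pi$ contains all bound levels of any finite Gaussian array. Equation (S18) then holds for any $T,S>0$ such that $\mathcal T$ has no zero on $[-S,S]$, with $\Gamma$ computed from the trap and the PSF.

### B. Systematic error of harmonic inversion

Take $\beta=0$, no blur and $D\to\infty$. The inverse Radon transform uses the images on $[0,\pi]$ as though the trap were $x^2/2$. By the harmonic Plancherel identity, its output $\rho_{\rm h}$ has error

$$\|\rho_{\rm h}-\rho\|_2^2=\frac1{2\pi}\int_0^\pi\!dt\int ds\,|s|\,|F_\rho-F_\rho^{\rm h}|^2, \tag{S19}$$

where $F^{\rm h}_\rho$ is computed with harmonic evolution.

Let $|\xi(t)\rangle$ be a harmonically evolving coherent state centered at $x_c(t)=\xi\sin t$, and choose $\xi^4=128D/3$. The remainder $U=V-x^2/2$ satisfies $|U'|\le|x|^3/2D$ and $U=-x^4/8D+O(x^6/D^2)$. Thus $\|[U(x)-U(x_c)]|\xi(t)\rangle\|=O(\xi^3/D)$. For $t\le\pi$, Duhamel's formula gives

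$$e^{-iHt}|\xi(0)\rangle=e^{i\theta(t)}|\xi(t)\rangle+O(D^{-1/4}),\qquad\theta(t)=\frac{\xi^4}{8D}\int_0^t\sin^4\tau\,d\tau .$$

Our choice of $\xi$ makes $\theta(\pi/2)=\pi$. The harmonic ground state $|0\rangle$ evolves harmonically up to an error $O(1/D)$.

Now let $\rho$ be the normalized superposition of $|0\rangle$ and $|\xi(0)\rangle$ with equal weights. Consider the window $|t-\pi/2|\le1/\xi$, $|s-\xi|\le1$. One cross term of $F_\rho^{\rm h}$ has modulus

$$\tfrac12\exp\!\big\{-[(s-\xi\sin t)^2+\xi^2\cos^2t]/4\big\}+o(1)\ge c,$$

and the other three terms are exponentially small. The true evolution reverses the sign of this cross term, so $F_\rho=-F_\rho^{\rm h}+o(1)$ throughout the window. The window has weight $\iint|s|\,ds\,dt=4$. Equation (S19) therefore gives $\|\rho_{\rm h}-\rho\|_2\ge c$.

Finally, $\|(H-\xi^2/2)|\xi(0)\rangle\|=O(\xi)$ and $\|H|0\rangle\|=O(1)$. Projecting the state onto energies below $\xi^2$ thus changes it by $o(1)$ in trace norm, which preserves the estimate on the window. By Eq. (S12), this range contains only $O(\sqrt D)$ levels. Harmonic inversion hence has an error of order one on a state for which Eq. (5) applies.
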